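# Entanglement Entropies in the Non-Commuting Stabilizer Formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Across any one bipartition, an XS-stabilizer state has the entanglement of a Pauli stabilizer state. Ni, Buerschaper and Van den Nest, who proved this, asked whether a single Pauli stabilizer state can serve for all bipartitions, and which entropy inequalities carry over from the Pauli formalism. We answer the first question in the negative. We construct a 24-qubit XS-stabilizer state on seven parties that violates an inequality obeyed by stabilizer states of every local dimension. In the other direction, we prove that a family of inequalities indexed by planar graphs, including those of Ingleton and Kinser, holds for all XS-stabilizer states, and more generally for XP-stabilizer states with arbitrary phases. For pure states on at most five parties, the three formalisms therefore have the same entropy cone.

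## 1 Introduction

The entanglement of a Pauli stabilizer state [1] is governed by the subgroups of an Abelian group. Its entropies consequently obey inequalities which general quantum states violate. Linden, Matúš, Ruskai and Winter [2] showed this for Ingleton's inequality and for other inequalities derived from common information; see also Gross and Walter [3].

The XS-stabilizer formalism of Ni, Buerschaper and Van den Nest [4] admits non-Abelian stabilizer groups. Its main entanglement theorem [4, Theorem 9] says that for each bipartition there is a Pauli stabilizer state equal to the given state up to a unitary on each side. The same paper poses the problem of whether this Pauli state can be chosen independently of the bipartition. It also asks how far the inequalities of [2] remain valid. To our knowledge both questions have stayed open.

We show that the non-Abelian structure can be seen in the entropies. An explicit XS-stabilizer state has an entropy vector which stabilizer states cannot approach, even after rescaling and with qudits of any dimension. We also explain why the familiar inequalities do not detect this. We attach a graph to each member of a large family of common-information inequalities, and prove that the inequality survives whenever the graph is planar. This holds throughout the XP formalism of Webster, Brown and Bartlett [5], which contains the XS formalism.

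Several other works are related. The XP formalism was developed further in [6], with an emphasis on constructing codes. Song and Cao [7] separated the stabilizer cones of different local dimensions; our example lies outside all of these cones at once. Unrestricted quantum states are now known to violate even balanced classical entropy inequalities [8, 9]. In the classical setting, Khazaei [10] used a 2-group of class two to leave the Abelian entropy cone. Akella [11] gave a spectral criterion for a tripartite state to be locally equivalent to a stabilizer state.

We borrow three ingredients. The inequality we violate is an instance of a theorem of Dougherty, Freiling and Zeger [12]. Our counterexample is modelled on the Mermin–Peres square [13], and the role of planarity parallels Arkhipov's theorem on such parity games [14]. A second example uses the cubic part of the sign function by which Albuquerque and Majid describe the octonions [15].

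**Outline of the paper.** Section 2 gives the definitions and two examples, and Section 3 summarizes the results. The proofs occupy Sections 4 to 6. Section 7 lists what remains open.

## 2 XS- and XP-Stabilizer States

### 2.1 Definition

For $w\in\mathbb F_2^n$ write $X(w)=X^{w_1}\otimes\dots\otimes X^{w_n}$, and define $Z(w)$ likewise. An *XP-operator* is an operator
$$g=X(w)\,(D_1\otimes\dots\otimes D_n),\qquad D_j=\operatorname{diag}\big(d_j(0),d_j(1)\big)\text{ unitary}.\tag{1}$$
An *XP-stabilizer state* is a state which is, up to a scalar, the only vector fixed by some group $G$ of XP-operators. We allow arbitrary phases, so every precision considered in [5] is included. The state is an *XS-stabilizer state* if $G$ can be chosen so that each $D_j$ is a power of $S=\operatorname{diag}(1,\mathrm i)$ times a power of $e^{\mathrm i\pi/4}$.

By a *qudit stabilizer state* we mean the unique state fixed by an Abelian group of generalized Pauli operators, on qudits of arbitrary and possibly different dimensions. Pauli stabilizer states are the qubit case.

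Let $H(A)$ be the von Neumann entropy, in bits, of a subsystem $A$. Writing unions by juxtaposition, we put
$$I(A:B|C)=H(AC)+H(BC)-H(ABC)-H(C),\qquad I(A:B)=I(A:B|\emptyset).$$
When the particles of a pure state are distributed among parties, its *entropy vector* lists $H$ for all unions of parties. The *stabilizer cone* is the closed convex cone generated by the entropy vectors of all qudit stabilizer states. We count the purifying system as a party, so the four-party cone of [2] is our five-party cone.

### 2.2 Examples

The first example has seven parties $A,B,C,D,E,F,R$. Let $y=(a,b,c,d)\in\mathbb F_2^4$, and assign linear forms in $y$ to the parties as follows.

| $A$ | $B$ | $C$ | $D$ | $E$ | $F$ | $R$ |
|---|---|---|---|---|---|---|
| $a$ | $b$ | $c$ | $d$ | $a+c,\ b+d$ | $a+b,\ c+d$ | $a+d,\ b+c$ |

Let $\mathcal X$ be the four-dimensional space of strings $x=(x_A,\dots,x_F)\in\mathbb F_2^6$ satisfying
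$$x_A+x_D=x_B+x_C=x_E+x_F.\tag{2}$$
Each party $i\neq R$ holds the bit $x_i$ and, for each of its forms $\ell$, the two bits $\ell$ and $x_i+\ell$. Party $R$ holds only its two forms. This defines a string $z(x,y)$ of $4\cdot3+2\cdot5+2=24$ bits. We set
$$|\Psi\rangle=\frac1{16}\sum_{x\in\mathcal X,\ y\in\mathbb F_2^4}(-1)^{P(x,y)}|z(x,y)\rangle,\tag{3}$$
where
$$P(x,y)=x_C(bc+a)+x_D\,ad+x_E\,cd+x_F(bc+bd+a).$$

The second example has three parties with six qubits each. For $x\in\mathbb F_2^3$ let $\hat x=(x_1,x_2,x_3,x_1+x_2,x_1+x_3,x_2+x_3)$, and set
$$|\Omega\rangle=\frac18\sum_{x,y\in\mathbb F_2^3}(-1)^{Q(x,y)}|\hat x\rangle|\hat y\rangle|\hat x+\hat y\rangle,\qquad Q=x_1x_2y_3+x_1y_2x_3+y_1x_2x_3.\tag{4}$$
We verify in Section 6 that both are XS-stabilizer states.

## 3 Main Results

### 3.1 An Inequality That Fails

Every qudit stabilizer state satisfies
$$\begin{aligned}I(AB:E)\le{}&I(AB:E|F)+I(B:E|AC)+I(A:E|BD)\\&+I(A:F|CD)+I(B:C|D)+I(D:E).\end{aligned}\tag{5}$$
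For $|\Psi\rangle$ the left side equals $1$, and all six terms on the right vanish (Theorem 3). The problem of [4] thus has a negative answer. The failure is also robust: the overlap of $|\Psi\rangle^{\otimes k}$ with any qudit stabilizer state is exponentially small in $k$, whatever local isometries are applied (Corollary 2).

### 3.2 Inequalities That Hold

Inequality (5) belongs to a family indexed by graphs. All planar members hold for all XP-stabilizer states (Theorem 2). They include Ingleton's inequality and Kinser's infinite family [16]. It follows that on at most five parties the entropy vector of an XP-stabilizer state lies in the stabilizer cone (Corollary 1). Six is the only number of parties for which we do not decide this.

### 3.3 Local Equivalence

The bipartite theorem of [4] extends to all XP-stabilizer states, with a closed formula for the entropy (Theorem 1). It does not extend to three parties, because $|\Omega\rangle$ is not locally equivalent to any qudit stabilizer state (Proposition 2). The inequivalence proved in [4] concerns six parties.

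| Number of parties | Always locally equivalent to a stabilizer state? | Entropy vector always in the stabilizer cone? |
|---|---|---|
| 2 | yes | yes |
| 3, 4, 5 | no | yes |
| 6 | no | open |
| 7 or more | no | no |

*Table 1. The entries are the same for XS- and for XP-stabilizer states.*

## 4 Bipartite Entanglement

We begin with a standard fact about monomial stabilizers [17].

**Lemma 1 (Normal form).** *After flipping suitable qubits, every XP-stabilizer state has the form*
$$|\psi\rangle=|V|^{-1/2}\sum_{x\in V}f(x)|x\rangle,\qquad |f(x)|=1,\tag{6}$$
*for a subspace $V\subseteq\mathbb F_2^n$. For each $w\in V$, the function $\Delta_wf(x):=f(x+w)/f(x)$ is a product of functions of single coordinates.*

*Proof.* The strings $w$ occurring in the elements (1) of $G$ form a subspace $V$. Projection onto a coset of $V$ commutes with $G$, so by uniqueness the state is supported on one coset. Bit flips move this coset to $V$ and conjugate $G$ to another group of XP-operators. The equation $g|\psi\rangle=|\psi\rangle$ now reads $f(x+w)=f(x)\prod_jd_j(x_j)$. This gives the product form and shows that $|f|$ is constant. ∎

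For a set $A$ of qubits, let $V_A$ be the space of words of $V$ supported in $A$. Let $N_A$ be the space of words of $V$ vanishing on $A$.

**Lemma 2 (Pairing).** *If $u,v\in V$ have disjoint supports, there is a bit $\beta(u,v)$ such that*
$$\frac{f(x)\,f(x+u+v)}{f(x+u)\,f(x+v)}=(-1)^{\beta(u,v)}\qquad\text{for all }x\in V.\tag{7}$$
*For every $A$, the map $\beta$ is bilinear on $V_A\times N_A$.*

*Proof.* The left side is $\Delta_u\Delta_vf(x)$. A function of one coordinate is unchanged by at least one of the shifts $u,v$. Lemma 1 therefore gives $\Delta_w\Delta_u\Delta_vf=\Delta_u\Delta_v\Delta_wf=1$ for every $w\in V$, so $\Delta_u\Delta_vf$ is constant.

The identity $\Delta_{u+u'}h(x)=\Delta_uh(x+u')\,\Delta_{u'}h(x)$ shows that this constant is multiplicative in $u\in V_A$, and likewise in $v\in N_A$. Taking $u'=u$ shows that its square is $1$. ∎

Define
$$W_A=\{u\in V_A:\ \beta(u,v)=0\text{ for all }v\in N_A\}.$$

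**Theorem 1.** *For every XP-stabilizer state and every set $A$ of qubits, the nonzero eigenvalues of the reduced state $\rho_A$ coincide, and*
$$H(A)=\dim V-\dim N_A-\dim W_A.\tag{8}$$
*Diagonal unitaries on $A$ and on its complement map the state to a Pauli stabilizer state.*

*Proof.* Choose a decomposition $V=C\oplus V_A\oplus N_A$, and write words accordingly as $c+u+v$. The restriction of a word to $A$ determines, and is determined by, the pair $(c,u)$. The same holds for the complement of $A$ and the pair $(c,v)$. By (7),
$$f(c+u+v)=(-1)^{\beta(u,v)}\cdot f(c+u)\cdot\frac{f(c+v)}{f(c)}.$$
Diagonal unitaries on the two sides remove the last two factors. What remains is a quadratic sign on a subspace, which is a Pauli stabilizer state [18].

Its coefficient matrix is a direct sum of $|C|$ copies of $\big((-1)^{\beta(u,v)}\big)_{u,v}$. The form $\beta$ has rank $\varrho=\dim V_A-\dim W_A$. In suitable bases of $V_A$ and $N_A$, each copy is thus a Hadamard matrix of order $2^\varrho$ tensored with an all-ones matrix. There are $2^{\dim C+\varrho}$ equal Schmidt coefficients, which gives (8). ∎

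## 5 Inequalities from Planar Graphs

### 5.1 Common-Information Inequalities

**Definition.** A *scheme* consists of sets of particles $A_1,\dots,A_m$, a pair of indices $i_k<j_k<k$ for each $k=3,\dots,m$, and a further pair of indices $r\ne s$, such that
$$A_1\cap A_2=A_r\cap A_s=\emptyset,\qquad A_{i_k}\cap A_{j_k}\subseteq A_k.\tag{9}$$
Its *inequality* is
$$I(A_1:A_2)\le\sum_{k=3}^mI(A_{i_k}:A_{j_k}|A_k)+I(A_r:A_s).\tag{10}$$
Let $\Gamma_2$ be the single edge $12$. Obtain $\Gamma_k$ from $\Gamma_{k-1}$ by joining a new vertex $k$ to $i_k$ and $j_k$. The *graph* $\Gamma$ of the scheme is $\Gamma_m$ with one extra edge $rs$, which may be parallel to an existing edge.

The next statement is the usual common-information argument [2, 12].

**Proposition 1.** *Qudit stabilizer states satisfy (10) for every scheme.*

*Proof.* Let $L$ be the stabilizer group modulo scalars, and $L_j$ the subgroup acting trivially on qudit $j$. If that qudit has dimension $q_j$, then by [2, Section 4.2]
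$$H(A)=\log\Big|L:\bigcap_{j\in A}L_j\Big|-\sum_{j\in A}\log q_j.$$
By (9), the last sum cancels from each term of (10).

Let $K_i$ be the annihilator of $\bigcap_{j\in A_i}L_j$ in the character group of $L$. Then $I(A_1:A_2)=\log|K_1\cap K_2|$, and similarly for $r,s$. For $(i,j)=(i_k,j_k)$ we have
$$I(A_i:A_j|A_k)=\log\big|\big((K_i+K_k)\cap(K_j+K_k)\big)/K_k\big|.$$
Put $C_k=K_1\cap\dots\cap K_k$. The displayed quotient contains $(C_{k-1}+K_k)/K_k\cong C_{k-1}/C_k$. Hence $\log|C_2|-\log|C_m|$ is at most the sum in (10). Finally, $C_m\subseteq K_r\cap K_s$. ∎

### 5.2 The Planar Case

For XP-stabilizer states the group $L$ is not available. We use the following identity in its place.

**Lemma 3 (Planar identity).** *Consider a connected planar graph, possibly with parallel edges. Assign a word $p_i\in V$ to each vertex and a word $v_e\in V$ to each edge. Suppose that $\sum_{e\ni i}v_e=0$ at each vertex $i$, and that $p_i+p_j$ and $v_e$ have disjoint supports for each edge $e=ij$. Then*
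$$\sum_{e=ij}\beta(p_i+p_j,v_e)=0.$$

*Proof.* Fix a plane embedding. The face boundaries span the binary cycle space. Applying this to each coordinate in a basis of $V$, we obtain a word $y_\phi\in V$ for every face $\phi$, such that $v_e$ is the sum of the words on the two sides of $e$.

To an edge directed from $i$ to $j$, with face $\phi$ on its left and $\phi'$ on its right, assign the number $f(p_i+y_\phi)/f(p_i+y_{\phi'})$. By (7) with $x=p_i+y_\phi$, the numbers for the two directions of $e$ multiply to $(-1)^{\beta(p_i+p_j,v_e)}$.

Now consider the edges leaving a fixed vertex in counterclockwise order. The left face of each is the right face of the next, so their numbers multiply to $1$. The product over all directed edges is therefore $1$. ∎

**Theorem 2.** *If the graph of a scheme is planar, every XP-stabilizer state satisfies its inequality (10).*

*Proof.* We write $V_{ij}$ for $V_{A_i\cup A_j}$, and similarly for $N$, $W$ and other lists of indices. Put $\delta_J=\dim W_J+\dim N_J$, so that $H=\dim V-\delta$ by (8). Let $\mathcal E$ be the edge set of $\Gamma_m$. After expansion, (10) becomes
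$$\sum_{e\in\mathcal E}\delta_e\ \le\ \sum_{k=3}^m\delta_{i_kj_kk}+\delta_{rs}+\sum_{i\ne r,s}\delta_i.\tag{11}$$
Here $\dim V$ has cancelled because both sides have $2m-3$ terms.

We will use the following bound three times. Suppose a bilinear form on $U_0\times M_0$ has left kernel $W$ and vanishes on $U\times M$, for subspaces $U\subseteq U_0$ and $M\subseteq M_0$. The induced map $U\to(M_0/M)^*$ has its kernel inside $W$, so
$$\dim U+\dim M\le\dim W+\dim M_0.\tag{12}$$

A *flow* on a graph assigns a word $v_e\in N_e$ to each edge, with sum zero at every vertex. Let $\varphi_k$ and $\varphi$ be the dimensions of the spaces of flows on $\Gamma_k$ and on $\Gamma$.

Let $T_k$ be the space of tuples $(a_1,\dots,a_k)$ such that $a_i\in\mathbb F_2^n$ is supported in $A_i$ and $a_i+a_j\in W_{ij}$ for every edge $ij$ of $\Gamma_k$. Since $\Gamma_k$ is connected, $a_i+a_j\in V_{ij}$ for *all* $i,j\le k$.

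Apply Lemma 3 with $p_i=a_i+a_1$. The edges of $\Gamma_k$ contribute zero by the definition of $W$, and we obtain:

> $(\ast)$ Suppose that $\Gamma_k$ with an extra edge $e=ij$ is planar. Then $\beta(a_i+a_j,v_e)=0$ for every $a\in T_k$ and every flow $v$ on the enlarged graph.

*Step 1: adding a vertex.* Fix $k\ge3$ and write $i=i_k$, $j=j_k$. Consider
$$\sigma:T_{k-1}\oplus W_{ik}\oplus W_{jk}\to V_{ijk},\qquad(a,u,u')\mapsto a_i+a_j+u+u'.$$
On its kernel, the string $a_k:=a_i+u=a_j+u'$ is supported in $(A_i\cup A_k)\cap(A_j\cup A_k)=A_k$. This identifies $\ker\sigma$ with $T_k$.

A flow on $\Gamma_k$ has $v_{ik}=v_{jk}\in N_{ijk}$. These values form a subspace $M$ of dimension $\varphi_k-\varphi_{k-1}$. Replacing the path $i,k,j$ by one edge preserves planarity, so $(\ast)$ shows that $a_i+a_j$ is orthogonal to $M$. The words $u$ and $u'$ are orthogonal to $M$ by definition. Applying (12) to $\operatorname{im}\sigma$ and $M$ gives
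$$\dim T_{k-1}+\dim W_{ik}+\dim W_{jk}-\dim T_k+\varphi_k-\varphi_{k-1}\le\delta_{ijk}.$$
We have $T_2\cong W_{12}$ and $\varphi_2=0$. Summing over $k$ yields
$$\sum_{e\in\mathcal E}\dim W_e-\dim T_m+\varphi_m\le\sum_{k=3}^m\delta_{i_kj_kk}.\tag{13}$$

*Step 2: the extra edge.* Let $K$ be the kernel of the map $T_m\to V_{rs}$ given by $a\mapsto a_r+a_s$. The values taken on the extra edge by flows on $\Gamma$ form a subspace of $N_{rs}$ of dimension $\varphi-\varphi_m$. By $(\ast)$ this subspace is orthogonal to the image of the map. Hence (12) gives
$$\dim T_m-\dim K+\varphi-\varphi_m\le\delta_{rs}.\tag{14}$$

*Step 3: the kernel.* Let $a\in K$. Since $A_r\cap A_s=\emptyset$, we have $a_r=a_s=0$. Therefore $a_i=a_i+a_r\in V_i$ for all $i$, and $K\subseteq\bigoplus_{i\ne r,s}V_i$.

Pair this direct sum with $\bigoplus_{i\ne r,s}N_i$ by the form $\sum_i\beta(a_i,y_i)$. The left kernel is $\bigoplus_{i\ne r,s}W_i$. Define
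$$\partial:\bigoplus_{e\in\mathcal E}N_e\to\bigoplus_{i\ne r,s}N_i,\qquad(\partial v)_i=\sum_{e\ni i}v_e.$$
Its image is orthogonal to $K$, because
$$\sum_{i\neq r,s}\beta\big(a_i,(\partial v)_i\big)=\sum_{e=ij\in\mathcal E}\beta(a_i+a_j,v_e)=0.$$

If $\partial v=0$, the sums at $r$ and at $s$ are equal, since the sums at all vertices add up to zero. Their common value lies in $N_r\cap N_s=N_{rs}$. Placing it on the extra edge identifies $\ker\partial$ with the space of flows on $\Gamma$. Thus (12) gives
$$\dim K+\sum_{e\in\mathcal E}\dim N_e-\varphi\le\sum_{i\ne r,s}\delta_i.\tag{15}$$

Adding (13), (14) and (15) gives (11). ∎

**Corollary 1.** *For $m\ge4$ and disjoint sets $A_1,\dots,A_m$, every XP-stabilizer state satisfies Kinser's inequality*
$$I(A_1:A_2)\le\sum_{k=3}^{m-1}I(A_1:A_{k-1}|A_k)+I(A_2:A_{m-1}|A_m)+I(A_1:A_m)$$
*and Ingleton's inequality*
$$I(A_1:A_2)\le I(A_1:A_2|A_3)+I(A_1:A_2|A_4)+I(A_3:A_4).$$
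*On at most five parties, Pauli, XS- and XP-stabilizer states generate the same closed entropy cone.*

*Proof.* The two graphs are a wheel with hub $1$ and the complete graph $K_4$. Both are planar.

By the main theorem of [2], the stabilizer cone for four parties and a purifier is cut out by strong subadditivity, weak monotonicity and Ingleton's inequality. It therefore contains the entropy vectors of all XP-stabilizer states. For this number of parties the cone does not depend on the local dimension [7], so it is already generated by Pauli stabilizer states of qubits. ∎

**Remark 1.** The graph of a scheme is planar whenever deleting the vertices $1$ and $2$ leaves a path. Among the 24 five-variable inequalities of [12], this covers numbers 1–5, 7 and 11–15, once they are written with overlapping sets as in Section 3 of that paper.

## 6 Separation from the Pauli Formalism

### 6.1 A Criterion for XS-Stabilizer States

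Let $V\subseteq\mathbb F_2^n$ be a subspace. Call a function $V\to\mathbb F_2$ *available* if it is a sum of constants, coordinates $z_j$, and products $z_jz_k$ for which $z_j+z_k$ agrees on $V$ with another coordinate. The following is a simple form of the criterion in [4, Section 9.4].

**Lemma 4.** *Let $p:V\to\mathbb F_2$. If $z\mapsto p(z+w)+p(z)$ is available for every $w$ in a basis of $V$, then $\sum_{z\in V}(-1)^{p(z)}|z\rangle$ is an XS-stabilizer state.*

*Proof.* If $z_l=z_j\oplus z_k$, then $S_j^3S_k^3S_l$ multiplies $|z\rangle$ by $(-1)^{z_jz_k}$. So for each basis vector $w$ there is a signed product $D_w$ of powers of $S$ which acts as $(-1)^{p(z+w)+p(z)}$ on the strings of $V$.

The operators $X(w)D_w$ fix the state, and so do the operators $Z(c)$ with $c\in V^\perp$. Any vector fixed by the latter is supported on $V$. The former then determine all its amplitudes from the amplitude at $0$. ∎

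### 6.2 Seven Parties

**Theorem 3.** *Every qudit stabilizer state satisfies (5). The state $|\Psi\rangle$ of (3) is an XS-stabilizer state for which the left side of (5) is $1$ and the right side is $0$. In particular, its entropy vector lies outside the stabilizer cone.*

*Proof.* *The inequality.* Take
$$(A_1,\dots,A_7)=(AB,\ E,\ F,\ AC,\ BD,\ CD,\ D).$$
Let $(i_k,j_k)=(1,2)$ for $k=3,4,5$. Let $(i_6,j_6)=(3,4)$, $(i_7,j_7)=(5,6)$ and $(r,s)=(2,7)$. This is a scheme whose inequality is (5), so Proposition 1 applies. As a rank inequality, (5) is an instance of [12, Theorem 4].

*The stabilizers.* Use $x_C,x_D,x_E,x_F,a,b,c,d$ as coordinates on $V=\{z(x,y)\}$. By (2),
$$x_A=x_D+x_E+x_F,\qquad x_B=x_C+x_E+x_F.$$
Flipping $x_C$, $x_D$, $x_E$ or $x_F$ changes $P$ by $bc+a$, $ad$, $cd$ or $bc+bd+a$ respectively. These are available, because $b+c$, $a+d$, $c+d$ and $b+d$ are coordinates of $z$. Flipping the other four variables changes $P$ by
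$$\begin{aligned}
a:&\quad x_C+x_F+x_Dd,\\
b:&\quad x_Cc+x_F(c+d),\\
c:&\quad x_Cb+x_Ed+x_Fb=x_Bb+x_E(b+d),\\
d:&\quad x_Da+x_Ec+x_Fb=x_Aa+x_E(a+c)+x_F(a+b).
\end{aligned}$$
Every product in the final expressions has the form $x_i\ell$ with $\ell$ a form of party $i$, and $x_i+\ell$ is a coordinate of $z$. So Lemma 4 applies.

*An entropy formula.* Call $AD$, $BC$ and $EF$ the *pairs*. By (2), the supports of the words of $\mathcal X$ are the unions of pairs and the eight sets containing exactly one party from each pair.

Every set $J$ occurring in (5) omits $R$ and contains at most one pair. For such a set, let $\mathcal X_J$ be the space of words of $\mathcal X$ supported in $J$. Let $\kappa_J$ be the rank of the forms held by $J$, and let $Y_J\subseteq\mathbb F_2^4$ be their common kernel. We make three observations.

1. The bits $x_i$ with $i\in J$ are linearly independent on $\mathcal X$. Hence $\dim V-\dim N_J=|J|+\kappa_J$, where $|J|$ counts parties.
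2. A word of $V_J$ vanishes on $R$, so it has $y\in\{0000,1001,0110,1111\}$. The three nonzero choices give nonzero bits on all of $ADEF$, $BCEF$ and $ABCD$ respectively, and each of these contains two pairs. Hence $V_J=\{z(x,0):x\in\mathcal X_J\}$.
3. The space $N_J$ consists of the words $z(x',y)$ with $x'$ vanishing on $J$ and $y\in Y_J$. Since $P$ is linear in $x$ and $P(x,0)=0$, equation (7) gives $\beta\big(z(x,0),z(x',y)\big)=P(x,y)$.

Theorem 1 now yields
$$H(J)=|J|+\kappa_J-\dim\{x\in\mathcal X_J:\ P(x,y)=0\text{ for all }y\in Y_J\}.\tag{16}$$

*The entropies.* When $\mathcal X_J=0$ or $Y_J=0$, the polynomial $P$ plays no role:

| $J$ | $\kappa_J$ | $\dim\mathcal X_J$ | $H(J)$ |
|---|---|---|---|
| $D$ | 1 | 0 | 2 |
| $E,\ F$ | 2 | 0 | 3 |
| $AB,\ AC,\ BD,\ CD$ | 2 | 0 | 4 |
| $DE$ | 3 | 0 | 5 |
| $ABE$ | 4 | 1 | 6 |
| $ABEF,\ ABCE,\ ABDE,\ ACDF$ | 4 | 2 | 6 |

The nine remaining sets are the unions of a row label and a column label in the next table. Each has $\kappa_J=3$, one nonzero $x\in\mathcal X_J$ and one nonzero $y\in Y_J$. Each cell lists the support of $x$, the string $y=abcd$, and the value $P(x,y)$.

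| | $AC$ | $BD$ | $F$ |
|---|---|---|---|
| $AB$ | $BC$; 0001; 0 | $AD$; 0010; 0 | $ABF$; 0011; 0 |
| $CD$ | $AD$; 0100; 0 | $BC$; 1000; **1** | $CDF$; 1100; 0 |
| $E$ | $ACE$; 0101; 0 | $BDE$; 1010; 0 | $EF$; 1111; 0 |

For these sets (16) reads $H(J)=|J|+2+P(x,y)$. So $H(EF)=4$ and $H(BCD)=6$, and the other seven entropies equal $5$. Therefore
$$\begin{aligned}
I(AB:E)&=H(AB)+H(E)-H(ABE)=4+3-6=1,\\
I(AB:E|F)&=H(ABF)+H(EF)-H(ABEF)-H(F)=5+4-6-3=0,\\
I(B:E|AC)&=H(ABC)+H(ACE)-H(ABCE)-H(AC)=5+5-6-4=0,\\
I(A:E|BD)&=H(ABD)+H(BDE)-H(ABDE)-H(BD)=5+5-6-4=0,\\
I(A:F|CD)&=H(ACD)+H(CDF)-H(ACDF)-H(CD)=5+5-6-4=0,\\
I(B:C|D)&=H(BD)+H(CD)-H(BCD)-H(D)=4+4-6-2=0,\\
I(D:E)&=H(D)+H(E)-H(DE)=2+3-5=0.
\end{aligned}$$
This proves the theorem. ∎

**Remark 2 (The magic square).** The graph of the scheme above contains a subdivision of $K_{3,3}$, whose six vertices are the row and column labels of the last table. The nine strings $y$ sum to zero along every row and column. Each of the nine strings $x$ is the sum of the words attached to its row and its column, namely $\emptyset,ABCD,ABE$ for the rows and $BC,AD,ABF$ for the columns. Yet the nine values of $\beta$ have odd sum, like the signs in the Mermin–Peres square. So planarity cannot be dropped from Lemma 3 or from Theorem 2.

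**Corollary 2.** *Let $k\ge1$, and let $|\phi\rangle$ be any qudit stabilizer state on the seven parties. There is a set $J$ of parties on which the entropies of $|\phi\rangle$ and $|\Psi\rangle^{\otimes k}$ differ by at least $k/18$. After arbitrary isometries on $J$ and on its complement, the squared overlap of the two states is at most $2^{-k/18}$.*

*Proof.* In the right side of (5) minus the left side, the entropies of $D$, $E$, $BD$ and $CD$ cancel. Eighteen entropies remain, each with coefficient $\pm1$. This expression is nonnegative for $|\phi\rangle$ and equals $-k$ for $|\Psi\rangle^{\otimes k}$, which gives $J$.

Both states have flat Schmidt spectra across this cut. Their Schmidt ranks $r_1\le r_2$ therefore satisfy $r_1/r_2\le2^{-k/18}$. The squared overlap of a given state with a state of Schmidt rank $r_1$ is at most the sum of its $r_1$ largest squared Schmidt coefficients. Here that sum is $r_1/r_2$. ∎

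### 6.3 Three Parties

**Proposition 2.** *The state $|\Omega\rangle$ of (4) is an XS-stabilizer state. It is not equivalent to any qudit stabilizer state under isometries on its three parties.*

*Proof.* Put $z=x+y$. Flipping $y_1$ changes $Q$ by $x_2x_3$. Flipping $x_1$ changes it by
$$x_2y_3+y_2x_3=x_2x_3+y_2y_3+z_2z_3.$$
Both are available, and the other indices follow by symmetry. So Lemma 4 applies.

Extend each reduced state by the identity to the whole system. For a qudit stabilizer state these operators are linear combinations of stabilizers, so they commute. Whether $\rho_{13}$ and $\rho_{23}$ commute is unaffected by local isometries. It thus suffices to show that they do not commute for $\frac18\sum_{x,y}(-1)^{Q(x,y)}|x,y,x+y\rangle$.

For this state and arbitrary $x,y,z\in\mathbb F_2^3$, using that $Q$ is linear in its second argument, we find
$$\begin{aligned}
64\,\rho_{23}|x,y,z\rangle&=\sum_t(-1)^{Q(y+z,\,t)}|x,y+t,z+t\rangle,\\
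64\,\rho_{13}|x,y,z\rangle&=\sum_s(-1)^{Q(x,\,x+z)+Q(x+s,\,x+z)}|x+s,y,z+s\rangle.
\end{aligned}$$
Let $e_1,e_2,e_3$ be the unit vectors, and consider the matrix element from $|0,0,e_1\rangle$ to $|e_2,e_3,e_1+e_2+e_3\rangle$. Only $s=e_2$ and $t=e_3$ contribute. For $\rho_{13}\rho_{23}$ the exponent of $-1$ is $Q(e_1,e_3)+Q(e_2,e_1+e_3)=0$. For $\rho_{23}\rho_{13}$ it is $Q(e_2,e_1)+Q(e_1+e_2,e_3)=1$. The two products differ. ∎

## 7 Open Questions

**Six parties.** We do not know whether an XS- or XP-stabilizer state on six parties can leave the stabilizer cone. For this number of parties it is also open whether the stabilizer cone depends on the local dimension [7]. A first step would be to decide the thirteen inequalities of [12] not covered by Remark 1.

**Classical inequalities.** Qudit stabilizer states obey every balanced inequality that is valid for the Shannon entropy [3]. Theorem 3 uses a rank inequality, and it does not settle whether XS-stabilizer states keep this weaker property.

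**Higher precision.** Both of our examples use only the gate $S$. We do not know whether finer phases enlarge the entropy cone further.
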